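\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}{\operatorname{norm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bfcA}{{\boldsymbol{\cA}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newcounter{thm}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
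\newtheorem{example}[thm]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[The Poisson formula via valuations]{A short proof of the Poisson formula for the sparse resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Poisson formula of D'Andrea and Sombra
  for the sparse resultant of an arbitrary family of supports.

  The proof factors the norm of a general Laurent polynomial over the
  integers, one prime at a time. The valuations that contribute to
  this factorization can be listed, and their residue degrees are the
  multiplicities in the definition of the sparse resultant and of its
  directional resultants. The argument uses only textbook commutative
  algebra, and it yields the formula in every characteristic.
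\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Poisson formula expresses the resultant of $n+1$ polynomials in $n$
variables through the values of one of them at the common roots of the
others. For homogeneous polynomials such a formula is classical
\cite[Proposition~2.7]{Jou91}. For Laurent polynomials with prescribed
supports, it is due to Pedersen and Sturmfels \cite{PS93} under
restrictions on these supports, and to D'Andrea and Sombra \cite{DS15}
in general. The general formula is an ingredient in the
equidistribution theorem of \cite{DGS14} and in the work on the
Canny--Emiris conjecture in \cite{DJS23}.

The proof in \cite{DS15} goes through the multiprojective elimination
theory of \cite{Rem01,DKS13}, intersection theory on toric varieties,
and the root counts of Bernstein \cite{Ber75} and Smirnov
\cite{Smi97}. Here we derive the formula directly from the definition
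of the sparse resultant, without any of these tools.

To state it, fix a lattice $M\simeq\Z^{n}$, $n\ge0$, with dual lattice
$N$. For a ring $A$, we write $\chi^{a}$, $a\in M$, for the monomials
of the group algebra $A[M]$. For a field $k$, we view the elements of
$k[M]$ as functions on the torus $\T_{M,k}=\Hom(M,k^{\times})$. Let
$\bfcA=(\cA_{0},\dots,\cA_{n})$ be a family of nonempty finite subsets
of $M$. Take a variable $u_{i,a}$ for each $i$ and each
$a\in\cA_{i}$, write $\bfu$ for the set of all these variables, and put
\begin{displaymath}
  F_{i}=\sum_{a\in\cA_{i}}u_{i,a}\chi^{a}\in\Z[\bfu][M],
  \qquad i=0,\dots,n.
\end{displaymath}
The equations $F_{0}=\dots=F_{n}=0$ define an irreducible variety
$\Omega_{\bfcA}\subset\T_{M,\C}\times\prod_{i}\C^{\cA_{i}}$. Let $Y$
be the closure of its projection to the space of coefficients
$\prod_{i}\C^{\cA_{i}}$. The \emph{direct image} of $\Omega_{\bfcA}$
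is the divisor $[\C(\Omega_{\bfcA}):\C(Y)]\,Y$ if $Y$ is a
hypersurface, and is zero otherwise. Following \cite{Est10,DS15}, the
\emph{sparse resultant} $\Res_{\bfcA}\in\Z[\bfu]$ is a primitive
equation of this divisor (see also Remark~\ref{rem:affine}). It is
unique up to a sign.

For $v\in N\setminus\{0\}$, put
$h_{\cA_{i}}(v)=\min_{a\in\cA_{i}}\langle a,v\rangle$ and let
$\cA_{i,v}\subset\cA_{i}$ be the subset where this minimum is
attained. If $f_{i}$ is a Laurent polynomial with support in
$\cA_{i}$, then $f_{i,v}$ stands for the sum of its terms with
exponent in $\cA_{i,v}$. After a translation, each of
$\cA_{1,v},\dots,\cA_{n,v}$ lies in the lattice $M\cap v^{\bot}$, of
rank $n-1$. The sparse resultant of the translated family with respect
to this lattice is the \emph{directional resultant}
$\Res_{\cA_{1,v},\dots,\cA_{n,v}}$. It is independent of the
translations, and depends on $v$ only through the ray that it spans.

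\begin{theorem}\label{thm:main}
  Let $k$ be an algebraically closed field and, for $i=0,\dots,n$, let
  $f_{i}\in k[M]$ have its support in $\cA_{i}$. If
  $\Res_{\cA_{1,v},\dots,\cA_{n,v}}(f_{1,v},\dots,f_{n,v})\ne0$ for
  every $v\in N\setminus\{0\}$, then
  \begin{displaymath}
    \Res_{\bfcA}(f_{0},\dots,f_{n})=\pm\prod_{v}
    \Res_{\cA_{1,v},\dots,\cA_{n,v}}(f_{1,v},\dots,f_{n,v})^{-h_{\cA_{0}}(v)}
    \cdot\prod_{\xi}f_{0}(\xi)^{m_{\xi}}.
  \end{displaymath}
  Here $v$ runs through the primitive vectors of $N$, $\xi$ runs
  through the isolated roots of $f_{1},\dots,f_{n}$ in $\T_{M,k}$, and
  $m_{\xi}$ is the dimension over $k$ of the localization of
  $k[M]/(f_{1},\dots,f_{n})$ at $\xi$.
\end{theorem}

The case $k=\C$ is \cite[Theorem~1.1]{DS15}. The word ``isolated'' is
implicit there, since multiplicities are only defined for isolated
roots. Under the hypothesis of the theorem all roots are isolated,
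except in a degenerate situation where the formula reads $1=\pm1$
(Proposition~\ref{prop:roots} and Example~\ref{exm:infinite}).

When $f_{0}$ is a monomial, one recovers the formula for the product
of the roots in \cite[Corollary~1.3]{DS15}.

\begin{corollary}\label{cor:product}
  Let $f_{1},\dots,f_{n}$ be as in Theorem~\ref{thm:main}. For every
  $a\in M$,
  \begin{displaymath}
    \prod_{\xi}\chi^{a}(\xi)^{m_{\xi}}=\pm\prod_{v}
    \Res_{\cA_{1,v},\dots,\cA_{n,v}}(f_{1,v},\dots,f_{n,v})^{\langle a,v\rangle}.
  \end{displaymath}
\end{corollary}

Our approach is the following. Solving each equation for one of its
coefficients turns $\Z[\bfu][M]/(F_{1},\dots,F_{n})$ into a ring of
Laurent polynomials. Its field of fractions has some evident
valuations: the order of vanishing along $F_{0}$ and, for each
primitive $v$, the lowest weight in the direction of $v$. The sparse
resultant and the directional resultants record the centers and the
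residue degrees of these valuations. The product of $F_{0}$ over the
general roots is a norm, so its order at a prime of $\Z[\bfu]$ is a
sum over the valuations lying over that prime. The key point
(Lemma~\ref{lem:key}) is that only the evident valuations contribute.

This one lemma gives the factors and their exponents. It gives the
constant $\pm1$, because prime numbers are among the primes of
$\Z[\bfu]$. It also gives the finiteness needed to pass from general
coefficients to particular ones.

In \S\ref{sec:prelim} we state the classical facts that we use and
describe direct images in terms of rings. In \S\ref{sec:valuations} we
construct the valuations and prove the key lemma. Theorem
\ref{thm:main} and its corollary are proved in \S\ref{sec:poisson}. In
\S\ref{sec:comparison} we discuss earlier work and the sources of the
ideas, and we give some examples.

\section{Preliminaries}\label{sec:prelim}

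We set $B=\Z[\bfu]$ and $K=\Q(\bfu)$, and let $c=\sum_{i}\#\cA_{i}$ be
the number of variables. The ring $B$ is factorial and its units are
$\pm1$. The letter $P$ always denotes a prime element of $B$, possibly
a prime number. We write $\ord_{P}$ for the $P$-adic valuation of $K$
and $\kappa(P)=\Frac(B/(P))$ for its residue field. Every nonzero
prime ideal $\fp\subset B$ contains a prime element, and so
\begin{equation}\label{eq:minimal}
  0\ne\fp\subset(P)\quad\Longrightarrow\quad\fp=(P).
\end{equation}

\subsection{Valuations and norms}\label{sec:facts}

A \emph{valuation} of a field $L$ will always be discrete with value
group exactly $\Z$. For such a valuation $w$, we set $w(0)=\infty$ and
denote its residue field by $\kappa(w)$. Besides basic commutative
algebra and dimension theory, we use three standard facts.

\begin{enumerate}
\item[(A)] Let $O$ be a discrete valuation ring with valuation $\ord$,
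  field of fractions $E$ and residue field $\kappa$, and let $L/E$ be
  a finite separable extension. There are finitely many valuations $w$
  of $L$ whose rings dominate $O$. The intersection of these rings is
  the integral closure of $O$ in $L$ and, for $g\in L^{\times}$,
  \begin{displaymath}
    \ord(\norm_{L/E}(g))=\sum_{w}[\kappa(w):\kappa]\,w(g).
  \end{displaymath}
  See \cite[Chapter~I, \S\S4--5]{Ser79}.

\item[(B)] Let $L/\kappa$ be a finitely generated field extension of
  transcendence degree one. For $g\in L^{\times}$ we have
  $\sum_{w}[\kappa(w):\kappa]\,w(g)=0$, where $w$ runs through the
  valuations of $L$ that are trivial on $\kappa$. In other words, a
  principal divisor on a curve has degree zero. See
  \cite[Theorem~1.4.11]{Sti09}; replacing $\kappa$ by its algebraic
  closure in $L$ divides all terms by the same number.

\item[(C)] If $A\subset A'$ are regular Noetherian domains and $A'$ is
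  a finite $A$-module, then this module is locally free. This is a
  case of \cite[Theorem~23.1]{Mat86}, whose condition on dimensions
  holds by the going-down theorem.
\end{enumerate}

\subsection{Equations of direct images}

By a \emph{Laurent ring in $r$ variables} we mean a ring isomorphic to
$\Z[x_{1},\dots,x_{p},y_{1}^{\pm1},\dots,y_{q}^{\pm1}]$ with $p+q=r$.
Such a ring is regular and factorial.

\begin{lemma}\label{lem:image}
  Let $Q$ be a Laurent ring in $c-1$ variables and $\fp$ the kernel of
  a homomorphism $B\to Q$. Let $R\in B$ be a primitive equation of the
  direct image of $\Spec(Q\otimes\C)$ in $\C^{c}$. Then $\fp$ is a
  nonzero prime ideal. If $\fp=(P)$, then $d=[\Frac(Q):\kappa(P)]$ is
  finite and $R=\pm P^{d}$. If $\fp$ is not principal, then $R=\pm1$.
\end{lemma}

\begin{proof}
  The ring $B/\fp$ embeds in $Q$, so it is a domain of characteristic
  zero and of transcendence degree at most $c-1$. In particular,
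  $\fp\ne0$. The transcendence degree equals $c-1$ exactly when $\fp$
  has height one, that is, when $\fp$ is principal.

  Since $\C$ is flat over $\Z$, the ring $(B/\fp)\otimes\C$ embeds in
  $Q\otimes\C$, so it is the coordinate ring of the closure $Y$ of the
  image. Hence $Y$ is a hypersurface if and only if $\fp=(P)$ for some
  $P$. In that case, $P$ is a primitive reduced equation of $Y$, and
  $d$ is finite. After inverting a suitable nonzero element of
  $B/(P)$, the ring $Q$ becomes a free module of rank $d$. This
  persists after tensoring with $\C$, and so the direct image is
  $d\,Y$.
\end{proof}

\begin{remark}\label{rem:affine}
  In \cite{DS15}, the space of coefficients is written as
  $\prod_{i}\P(\C^{\cA_{i}})$. If every $\cA_{i}$ has at least two
  points, passing to affine cones changes neither the equation of the
  image nor the degree of the projection. If some $\cA_{i}$ is a
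  single point, the definition has to be read on the affine cones, as
  is done in \cite[Example~3.14]{DS15}, where the resultant is a power
  of the corresponding variable. Thus our resultants are those of
  \cite{DS15} in all cases.
\end{remark}

\section{Sparse resultants and valuations}\label{sec:valuations}

Let $V\subset N$ consist of the primitive vectors together with $0$.
To treat all resultants at once, we put
\begin{displaymath}
  R_{0}=\Res_{\bfcA}\quad\text{ and }\quad
  R_{v}=\Res_{\cA_{1,v},\dots,\cA_{n,v}}(F_{1,v},\dots,F_{n,v})
  \ \text{ for }v\in V\setminus\{0\}.
\end{displaymath}
These are nonzero elements of $B$.

All but finitely many of them are $\pm1$. Indeed, let $v\ne0$ and
consider the differences $a-a'$ with $a,a'\in\cA_{i,v}$ and
$1\le i\le n$. If they do not span $v^{\bot}$, then a subtorus of
$\T_{M\cap v^{\bot},\C}$ of positive dimension preserves the set of
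roots of every system with these supports, so the direct image
defining $R_{v}$ is zero. If they do, then $v$ is determined up to a
sign by the subsets $\cA_{i,v}\subset\cA_{i}$, for which there are
finitely many choices.

Now consider the $B$-algebra
\begin{displaymath}
  S=B[M]/(F_{1},\dots,F_{n}).
\end{displaymath}
Choose any points $b_{i}\in\cA_{i}$, $i=1,\dots,n$, and let $\bfu'$
consist of the $c-n$ variables other than
$u_{1,b_{1}},\dots,u_{n,b_{n}}$. The relations defining $S$ are
equivalent to
\begin{equation}\label{eq:solve}
  u_{i,b_{i}}=-\sum_{a\in\cA_{i}\setminus\{b_{i}\}}u_{i,a}\,\chi^{a-b_{i}},
  \qquad i=1,\dots,n.
\end{equation}
Hence $S=\Z[\bfu'][M]$ is a Laurent ring in $c$ variables. We set
$L=\Frac(S)$.

For $v\in V$, let $S_{v}\subset S$ be the $B$-subalgebra generated by
the $\chi^{a}$ with $\langle a,v\rangle\ge0$. In particular,
$S_{0}=S$. We put $s_{0}=F_{0}$ and, for $v\ne0$, we put
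$s_{v}=\chi^{m}$ for some $m\in M$ with $\langle m,v\rangle=1$.

\begin{lemma}\label{lem:charts}
  Let $v\in V$. Then $S_{v}$ is a Laurent ring with field of fractions
  $L$, the quotient $Q_{v}=S_{v}/(s_{v})$ is a Laurent ring in $c-1$
  variables, and $R_{v}$ is a primitive equation of the direct image
  of $\Spec(Q_{v}\otimes\C)$. The $s_{v}$-adic valuation $w_{v}$ of
  $L=\Frac(S_{v})$ satisfies
  \begin{equation}\label{eq:values}
    w_{v}(\chi^{a})=\langle a,v\rangle\ \text{ for }a\in M,\qquad
    w_{v}(F_{0})=
    \begin{cases}
      1&\text{if }v=0,\\
      h_{\cA_{0}}(v)&\text{if }v\ne0.
    \end{cases}
  \end{equation}
\end{lemma}

\begin{proof}
  For $v=0$ we have $Q_{0}=B[M]/(F_{0},\dots,F_{n})$, which defines
  $\Omega_{\bfcA}$. Solving $F_{0}=0$ for one coefficient, as in
  \eqref{eq:solve}, shows that $Q_{0}$ is a Laurent ring in $c-1$
  variables. Thus $F_{0}$ is a prime element of $S$. The monomials
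  $\chi^{a}$ are units of $S$, which gives \eqref{eq:values}.

  For $v\ne0$, choose the $b_{i}$ in $\cA_{i,v}$. Every exponent in
  \eqref{eq:solve} then satisfies $\langle a-b_{i},v\rangle\ge0$, with
  equality exactly when $a\in\cA_{i,v}$. Therefore
  \begin{displaymath}
    S_{v}=\Z[\bfu'][M\cap v^{\bot}][s_{v}]\quad\text{ and }\quad
    Q_{v}=\Z[\bfu'][M\cap v^{\bot}],
  \end{displaymath}
  and reducing \eqref{eq:solve} modulo $s_{v}$ deletes the terms with
  $a\notin\cA_{i,v}$. So, as a $B$-algebra,
  \begin{displaymath}
    Q_{v}=B[M\cap v^{\bot}]/(\chi^{-b_{1}}F_{1,v},\dots,\chi^{-b_{n}}F_{n,v}).
  \end{displaymath}
  This ring defines the product of the incidence variety of the
  supports $\cA_{i,v}-b_{i}$ with the affine space of the coefficients
  not occurring in $F_{1,v},\dots,F_{n,v}$. The second factor does not
  affect the equation of the direct image, which is thus $R_{v}$.

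  Finally, $w_{v}$ assigns to an element of $\Z[\bfu'][M]$ the least
  value of $\langle\cdot,v\rangle$ on its support. The coefficients of
  $F_{0}$ belong to $\bfu'$, so \eqref{eq:values} follows.
\end{proof}

The map $B\to L$ need not be injective. For $b\in B$ and a valuation
$w$ of $L$, we write $w(b)$ for the value of $w$ at the image of $b$.

\begin{definition}\label{def:over}
  A valuation $w$ of $L$ \emph{lies over} $P$, written $w\mid P$, if
  $w\ge0$ on $B$ and $\{b\in B: w(b)>0\}=(P)$. In that case we set
  $d(w)=[\kappa(w):\kappa(P)]$.
\end{definition}

Let $\fp_{v}$ be the kernel of $B\to Q_{v}$. Then $w_{v}\mid P$ if and
only if $\fp_{v}=(P)$, and $\kappa(w_{v})=\Frac(Q_{v})$. So Lemmas
\ref{lem:image} and \ref{lem:charts} give, for all $v\in V$ and all
$P$,
\begin{equation}\label{eq:order}
  \ord_{P}(R_{v})=
  \begin{cases}
    d(w_{v})&\text{if }w_{v}\mid P,\\
    0&\text{otherwise.}
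  \end{cases}
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
  Let $w$ be a valuation of $L$ lying over $P$. If $w(F_{0})\ne0$, or
  if $w(\chi^{a})\ne0$ for some $a\in M$, then $w=w_{v}$ for a unique
  $v\in V$.
\end{lemma}

\begin{proof}
  The map $a\mapsto w(\chi^{a})$ is an element of $N$, so it is a
  positive multiple of a unique $v\in V$. By \eqref{eq:values}, no
  other vector can satisfy the conclusion. We have $w\ge0$ on $S_{v}$,
  since this holds on generators. We also have $w(s_{v})>0$. This is
  clear for $v\ne0$, and for $v=0$ it holds because then
  $w(F_{0})\ne0$. Hence the prime ideal
  \begin{displaymath}
    \fq=\{g\in S_{v}: w(g)>0\}
  \end{displaymath}
  contains $(s_{v})$. Taking preimages in $B$ gives
  $\fp_{v}\subset(P)$. As $\fp_{v}\ne0$, it follows from
  \eqref{eq:minimal} that $\fp_{v}=(P)$.

  By Lemma~\ref{lem:image}, the domain $Q_{v}$ is then algebraic over
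  its subring $B/(P)$. Each nonzero element of $Q_{v}$ therefore
  divides a nonzero element of $B/(P)$, namely the constant term of an
  equation of least degree that it satisfies. But the ideal
  $\fq/(s_{v})$ meets $B/(P)$ only in $0$. Hence $\fq=(s_{v})$.

  Thus $w$ vanishes on the elements of $S_{v}$ not divisible by
  $s_{v}$, and so $w=w(s_{v})\,w_{v}$. Both valuations have value
  group $\Z$, so they are equal.
\end{proof}

\section{The Poisson formula}\label{sec:poisson}

Let $I$ be the kernel of $B\to S$, a prime ideal with $I\cap\Z=0$. If
$I=0$, then $L/K$ is a finite extension, because both fields are
finitely generated of transcendence degree $c$ over $\Q$. We define
$\Pi\in K^{\times}$ by
\begin{displaymath}
  \Pi=
  \begin{cases}
    \norm_{L/K}(F_{0})&\text{if }I=0,\\
    1&\text{if }I\ne0.
  \end{cases}
\end{displaymath}
We begin with the formula for general coefficients, which corresponds
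to \cite[Theorem~4.2]{DS15}.

\begin{theorem}\label{thm:generic}
  In the field $K$,
  \begin{equation}\label{eq:generic}
    \Pi=\pm\Res_{\bfcA}\prod_{v\in V\setminus\{0\}}R_{v}^{\,h_{\cA_{0}}(v)}.
  \end{equation}
\end{theorem}

\begin{proof}
  We claim that, for every $P$,
  \begin{equation}\label{eq:norm}
    \ord_{P}(\Pi)=\sum_{w\mid P}d(w)\,w(F_{0}).
  \end{equation}
  If $I=0$, this is (A) for the ring $B_{(P)}$. If $I\ne0$, we have to
  show that the sum vanishes, and we may assume that some valuation
  lies over $P$. Then $I\subset(P)$, and so $I=(P)$ by
  \eqref{eq:minimal}. In this case $L$ is an extension of $\kappa(P)$
  of transcendence degree one, and the valuations lying over $P$ are
  those that are trivial on $\kappa(P)$. The sum vanishes by (B).

  By Lemma~\ref{lem:key}, each nonzero term in \eqref{eq:norm} comes
  from $w_{v}$ for exactly one $v\in V$. Using \eqref{eq:order} and
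  \eqref{eq:values}, we get
  \begin{displaymath}
    \ord_{P}(\Pi)=\sum_{v\in V}w_{v}(F_{0})\ord_{P}(R_{v})
    =\ord_{P}(R_{0})+\sum_{v\ne0}h_{\cA_{0}}(v)\ord_{P}(R_{v}).
  \end{displaymath}
  So the two sides of \eqref{eq:generic} have the same order at every
  prime element of $B$. Their quotient is a unit of $B$, that is,
  $\pm1$.
\end{proof}

To specialize this identity, we invert the polynomial
$D=\prod_{v\in V\setminus\{0\}}R_{v}$.

\begin{lemma}\label{lem:finite}
  If $I=0$, then $S[1/D]$ is a finite locally free $B[1/D]$-module.
\end{lemma}

\begin{proof}
  Let $a\in M$, let $P$ be a prime not dividing $D$, and let
  $w\mid P$. If $w(\chi^{a})\ne0$, then $w=w_{v}$ with $v\ne0$ by
  Lemma~\ref{lem:key} and \eqref{eq:values}. Then $P$ divides $R_{v}$
  by \eqref{eq:order}, a contradiction. So $w(\chi^{a})=0$ for all
  $w\mid P$, and $\chi^{a}$ is integral over $B_{(P)}$ by (A). As this
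  ring is integrally closed, it contains the coefficients of the
  minimal polynomial of $\chi^{a}$ over $K$.

  These coefficients therefore lie in
  $\bigcap_{P\nmid D}B_{(P)}=B[1/D]$. Since the $B$-algebra $S$ is
  generated by finitely many monomials $\chi^{a}$, the module $S[1/D]$
  is finite. It is locally free by (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $B\to k$ be the evaluation at the coefficients of
  $\bff=(f_{0},\dots,f_{n})$. By hypothesis $D(\bff)\ne0$, so this map
  extends to $B[1/D]$. The $R_{v}$ with $v\ne0$ are units of $B[1/D]$,
  so \eqref{eq:generic} is an identity in this ring, and we can
  evaluate it at $\bff$. It remains to show that
  \begin{equation}\label{eq:special}
    \Pi(\bff)=\prod_{\xi}f_{0}(\xi)^{m_{\xi}}.
  \end{equation}

  Suppose that $I=0$. By Lemma~\ref{lem:finite}, multiplication by
  $F_{0}$ on $S[1/D]$ has a determinant in $B[1/D]$, and this
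  determinant commutes with base change. The domain $S\otimes_{B}K$ is
  finite over $K$, so it is the field $L$, and the determinant is
  $\Pi$. Hence $\Pi(\bff)$ is the determinant of multiplication by
  $f_{0}$ on the finite-dimensional algebra
  \begin{displaymath}
    S\otimes_{B}k=k[M]/(f_{1},\dots,f_{n}).
  \end{displaymath}
  This algebra is the product of its localizations at the roots. The
  factor at $\xi$ has dimension $m_{\xi}$, and $f_{0}-f_{0}(\xi)$ is
  nilpotent in it. This gives \eqref{eq:special}.

  Suppose that $I\ne0$. Then $I$ contains a nonconstant irreducible
  polynomial. It is primitive, so its image in $k[\bfu]$ is nonzero.
  Thus $\Spec(S\otimes_{\Z}k)$, an irreducible variety of dimension
  $c$, maps into a proper closed subset of $k^{c}$. By the theorem on
  the dimension of fibers, no fiber has an isolated point. The fiber
  over $\bff$ is the set of roots of $f_{1},\dots,f_{n}$, so both
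  sides of \eqref{eq:special} equal $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
  Take $\cA_{0}=\{a\}$ and $f_{0}=\chi^{a}$, so that
  $h_{\cA_{0}}(v)=\langle a,v\rangle$. The variety $\Omega_{\bfcA}$
  does not depend on $a$, and so neither does
  $\Res_{\bfcA}(\chi^{a},f_{1},\dots,f_{n})$, up to a sign. Theorem
  \ref{thm:main} for $a=0$ shows that this value is $\pm1$. The same
  theorem for arbitrary $a$ then gives the statement.
\end{proof}

For completeness, we determine when the set of roots is finite. This
was not needed in the proof of the formula.

\begin{proposition}\label{prop:roots}
  Let $f_{1},\dots,f_{n}$ be as in Theorem~\ref{thm:main}. Their set
  of roots in $\T_{M,k}$ is finite if $I=0$, and empty if $I$ is
  nonzero and principal. If $I$ is not principal, then no root is
  isolated and $R_{v}=\pm1$ for all $v\in V$.
\end{proposition}

\begin{proof}
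  The case $I=0$ follows from Lemma~\ref{lem:finite}. If $I=(P)$, then
  some $\chi^{a}$ is transcendental over $\kappa(P)$, so
  $w(\chi^{a})>0$ for some $w\mid P$. By Lemma~\ref{lem:key} and
  \eqref{eq:order}, $P$ divides $D$. Hence $P(\bff)\ne0$ and, since
  $P=0$ in $S$, we get $S\otimes_{B}k=0$. If $I$ is not principal,
  then no $\fp_{v}$ is principal, by \eqref{eq:minimal} and the
  inclusion $I\subset\fp_{v}$. So $R_{v}=\pm1$ by Lemma
  \ref{lem:image}. The absence of isolated roots was shown in the
  proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Comparison with previous work and examples}\label{sec:comparison}

The proof of D'Andrea and Sombra has three stages. They first identify
$\Res_{\bfcA}$ with R\'emond's resultant of a multiprojective toric
cycle and intersect this cycle with a toric divisor
\cite[Propositions 3.2 and 2.8]{DS15}, which gives the generic formula
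up to a rational factor. They then show that this factor is $\pm1$ by
means of Smirnov's theorem \cite[Proposition~2.9]{DS15}. Finally, they
specialize the coefficients with Bernstein's theorem and a deformation
argument \cite[Lemmas 4.4 and 4.5]{DS15}. We keep their order of
treating general coefficients first. Their first two stages are
replaced by Theorem~\ref{thm:generic} and the third by Lemma
\ref{lem:finite}, and both of these rest on Lemma~\ref{lem:key}.

Khovanskii and Monin \cite{KM17} obtained a signed Poisson formula by
topological methods, for completely developed families of Newton
polytopes. The arXiv version of their paper also announces an
elementary proof of the general formula, which we have not found in
the literature.

Several ideas used here come from earlier work. Regarding the product
over the roots as a rational function of the coefficients, and looking
for its irreducible factors, is the point of view of Pedersen and
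Sturmfels \cite{PS93}. The expression of this product as a norm
appears in \cite{Jou91} and \cite[Remark~4.3]{DS15}. Exploiting the
linearity of the equations in their coefficients, as in
\eqref{eq:solve}, is a standard device of elimination theory
\cite{Jou91,GKZ94}. Reading off a direction $v$ from a root that
leaves the torus goes back to Bernstein \cite{Ber75}, who used Puiseux
series. Formula \eqref{eq:norm}, with its two cases, is the valuative
form of the rule for the proper direct image of a principal divisor
\cite[Proposition~1.4]{Ful84}. In that language, the $w_{v}$ with
$v\ne0$ correspond to boundary divisors of the incidence variety of
$F_{1},\dots,F_{n}$ over a toric compactification, and Lemma
\ref{lem:key} allows us to dispense with the compactification. A
related comparison of an order of vanishing with the degree of a
projection is made by Groh and Zach \cite{GZ26}, to express the sparse
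resultant as the determinant of a complex.

The first example shows how a residue degree accounts for an exponent
that, as observed in \cite{DS15}, is not given correctly by the
formula in \cite{PS93}.

\begin{example}\label{exm:degree}
  Take the supports in $M=\Z^{2}$ from \cite[Example~1.2]{DS15}:
  \begin{displaymath}
    \cA_{0}=\cA_{1}=\{(0,0),(-1,0),(0,-1)\},\quad
    \cA_{2}=\{(0,0),(1,0),(0,1),(0,2)\}.
  \end{displaymath}
  For $v=(1,0)$ and $t=\chi^{(0,1)}$, we have
  \begin{displaymath}
    Q_{v}=B[t^{\pm1}]/\big(u_{1,(-1,0)},\
    u_{2,(0,0)}+u_{2,(0,1)}t+u_{2,(0,2)}t^{2}\big).
  \end{displaymath}
  So $w_{v}$ lies over $P=u_{1,(-1,0)}$, and $\kappa(w_{v})$ is
  obtained from $\kappa(P)$ by adjoining a root of a general quadratic
  polynomial. Hence $d(w_{v})=2$. As $h_{\cA_{0}}(v)=-1$, this
  direction contributes the factor $u_{1,(-1,0)}^{2}$ to the Poisson
  formula.
\end{example}

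The formula also has content when a general system has no roots.

\begin{example}\label{exm:curve}
  Let $M=\Z$, $\cA_{0}=\{0,\dots,e\}$ with $e\ge1$, and
  $\cA_{1}=\{0\}$. Then $I=(P)$ with $P=u_{1,0}$, and $L=\kappa(P)(t)$
  with $t=\chi^{1}$. The valuations $w_{0}$, $w_{1}$ and $w_{-1}$
  correspond to the closed points $F_{0}=0$, $t=0$ and $t=\infty$ of
  the projective line over $\kappa(P)$. So $R_{0}=\pm P^{e}$, while
  $R_{1}$ and $R_{-1}$ equal $\pm P$. Theorem~\ref{thm:generic} says
  that the $e$ zeros of $F_{0}$ balance its pole of order $e$ at
  infinity.
\end{example}

Finally, the hypothesis of Theorem~\ref{thm:main} does not by itself
make the set of roots finite. The finiteness assertion that follows
\cite[Theorem~1.1]{DS15} should thus be read with the exception
described in Proposition~\ref{prop:roots}.

\begin{example}\label{exm:infinite}
  Let $M=\Z^{3}$ and $a=(1,0,0)$, and put $\cA_{i}=\{0,a\}$ and
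  $f_{i}=1-\chi^{a}$ for $i=1,2,3$. The differences of points of these
  supports span only a line, so every directional resultant is $\pm1$.
  The roots of $f_{1},f_{2},f_{3}$ form a subtorus of dimension two.
  For every $\cA_{0}$ we have $\Res_{\bfcA}=\pm1$, and the formula
  holds with an empty product over the isolated roots.
\end{example}

\end{document}
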